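# Quantum-symmetric equivalence for Artin–Schelter regular algebras of dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic zero, we classify up to quantum-symmetric equivalence the Artin–Schelter regular algebras of dimension three that have polynomial growth and are generated in degree one. The cubic algebras fall into infinitely many classes, separated by a single numerical invariant. Moreover, we show that the Morita–Takeuchi equivalence theorem of Raedschelders and Van den Bergh does not extend from Koszul to $3$-Koszul algebras.

## 1. Introduction

This paper compares the quantum symmetries of Artin–Schelter (AS) regular algebras of dimension three by deciding when certain bi-Galois objects are nonzero. The quantum symmetries of a graded algebra $A$ are recorded by Manin's universal quantum group $\underline{\rm aut}(A)$. Two Hopf algebras are *Morita–Takeuchi equivalent* if their comodule categories are monoidally equivalent. Following [H2], graded algebras $A$ and $B$ are *quantum-symmetrically equivalent* if some such equivalence between $\underline{\rm aut}(A)$ and $\underline{\rm aut}(B)$ sends $A$ to $B$ as a graded comodule algebra.

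Huang, Nguyen, Ure, Vashaw, Veerapen and Wang [H1] introduced a cogroupoid $\mathcal{GL}_m$ whose objects are the $m$-preregular forms. Building on Bichon's work [Bi1], they proved that $\mathcal{GL}_2$ is connected. Hence all AS-regular algebras of dimension two have Morita–Takeuchi equivalent quantum groups. Raedschelders and Van den Bergh [RV] had obtained this equivalence for Koszul AS-regular algebras of any fixed dimension, and these algebras form exactly one quantum-symmetric equivalence class [H2, H4].

For $N$-Koszul algebras with $N\geq 3$, Zhang twists and 2-cocycle twists are known to preserve the class [H2, H3], but we know of no classification. The basic case is that of the *cubic regular algebras*, the AS-regular algebras of dimension three with two generators and two cubic relations. Indeed, Nakamura [Na] showed that they are the only $N$-Koszul AS-regular algebras with $N\ge3$ that have the Hilbert series of a weighted polynomial ring and whose Gelfand–Kirillov and global dimensions agree.

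We settle this case using an elementary invariant. Write a $4$-linear form $e$ on $\Bbbk^n$ as an $n^2\times n^2$ matrix. Invert the matrix, transpose it in one tensor factor, and repeat. The *height* $h(e)\in\mathbb N\cup\{\infty\}$ is the number of steps completed before a singular matrix appears (Definition 3.1.1).

**Theorem 1** (Theorem 4.4.2). *Let $A=A(e,3)$ and $B=A(f,3)$ be cubic regular algebras over a field of characteristic zero. The following are equivalent:*

1. *$h(e)=h(f)$;*
2. *$\mathcal{GL}_4(e,f)\neq0$;*
3. *$A$ and $B$ are quantum-symmetrically equivalent.*

*In particular, $\underline{\rm aut}(A)$ and $\underline{\rm aut}(B)$ are Morita–Takeuchi equivalent whenever the heights agree.*

Every height occurs. For odd $\ell\geq1$, fix a primitive $\ell$-th root of unity $t$, and let $U_\ell$ be the algebra with the quantum Serre relations
$$x^2y-(t+t^{-1})xyx+yx^2=0,\qquad xy^2-(t+t^{-1})yxy+y^2x=0.$$

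**Corollary 2** (Corollary 4.4.3). *Over an algebraically closed field of characteristic zero, every AS-regular algebra of dimension three that has polynomial growth and is generated in degree one is quantum-symmetrically equivalent to exactly one of*
$$\Bbbk[x,y,z],\quad U_1,\quad U_3,\quad U_5,\quad U_7,\quad\dots$$

At infinite height, neither the field nor the number of generators needs to be restricted.

**Theorem 3** (Theorem 3.2.2). *Over any field, the $4$-preregular forms of infinite height, on spaces of all dimensions $n\ge2$, form one connected component of $\mathcal{GL}_4$.*

We also consider monoidal equivalences that need not match the algebras.

**Theorem 4** (Theorem 4.5.1). *In characteristic zero, consider the quadratic AS-regular algebras of dimension three, the cubic regular algebras of infinite height, and the cubic regular algebras of finite height. Algebras from different families never have Morita–Takeuchi equivalent universal quantum groups.*

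We do not decide whether algebras of two different finite heights can be related by a monoidal equivalence that does not send one algebra to the other.

Some of our tools come from solvable lattice models. The iteration of inversion and partial transposition was studied by Bellon, Maillard and Viallet [BMV]. Our condition $h(e)=\infty$ resembles the genericity condition in Van den Bergh's translation principle for noncommutative quadrics [VdB]. At finite height we use Baxter's eight-vertex matrix [Ba], together with the fact, due to Frønsdal [Fr] and Jimbo, Konno, Odake and Shiraishi [JKOS], that it is a twist of the six-vertex matrix by an infinite product. The twist in [JKOS] is a formal series over $\mathbb C[[\hbar]]$. We need a convergent version at roots of unity, and prove one by adapting their argument.

## 2. Preliminaries

Throughout, $\Bbbk$ is a field, comodules are left comodules, and $\underline{\rm aut}=\underline{\rm aut}^l$. All multilinear forms are defined on spaces of dimension at least two. We write $M^{\mathsf T}$ for the transpose of a matrix.

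In this section, we recall the cogroupoid $\mathcal{GL}_m$, relate it to cubic regular algebras, and collect some facts about matrices over noncommutative algebras.

### 2.1. Preregular forms and the cogroupoid $\mathcal{GL}_m$

An $m$-linear form $e=(e_{i_1\cdots i_m})$ on $\Bbbk^n$ is *preregular* if it is nondegenerate in the first variable and
$$e(v_1,\dots,v_m)=e(P_ev_m,v_1,\dots,v_{m-1})$$
for some $P_e\in{\rm GL}_n(\Bbbk)$.

Let $e$ and $f$ be $m$-preregular forms on $\Bbbk^n$ and $\Bbbk^{n'}$. Then $\mathcal{GL}_m(e,f)$ is the universal algebra with an invertible $n\times n'$ matrix $\mathbb A=(a_{ij})$ and a unit $D$ such that
$$\sum_{i_1,\dots,i_m} e_{i_1\cdots i_m}a_{i_1j_1}\cdots a_{i_mj_m}=f_{j_1\cdots j_m}D. \tag{2.1}$$
This agrees with [H1, Definition 3.1.1]. Indeed, the matrix $\mathbb B$ there equals $\mathbb A^{-1}$ by [H1, Lemma 3.1.4], and the relation imposed on $\mathbb B$ then follows from (2.1). The same lemma shows that $(\mathbb A^{-1})^{\mathsf T}$ is invertible, with
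$$\big((\mathbb A^{-1})^{\mathsf T}\big)^{-1}=D^{-1}P_f^{\mathsf T}\mathbb A^{\mathsf T}P_e^{-\mathsf T}D. \tag{2.2}$$

The algebra $\mathcal{GL}_m(e)=\mathcal{GL}_m(e,e)$ is a Hopf algebra with bijective antipode. If $\mathcal{GL}_m(e,f)\ne0$, it is a $\mathcal{GL}_m(e)$-$\mathcal{GL}_m(f)$-bi-Galois object [Bi2]. By [H1, Corollary 3.2.4], $\mathcal{GL}_2(e,f)$ is always nonzero.

### 2.2. Cubic regular algebras

An AS-regular algebra of dimension three with polynomial growth that is generated in degree one is either quadratic and Koszul, or cubic regular and $3$-Koszul [AS, Be].

A cubic regular algebra has the form $A=A(e,3)$ for a $4$-preregular form $e$ on $\Bbbk^2$, unique up to a scalar and a change of basis [DV]. Its space of relations $\mathcal R_e$ is spanned by the elements $\sum_{j,k,l} e_{ijkl}x_jx_kx_l$. The tensor $s_e=\sum e_{ijkl}x_ix_jx_kx_l$ spans $(A_1\otimes\mathcal R_e)\cap(\mathcal R_e\otimes A_1)$. By [CWW, Theorem 5.33], $\underline{\rm aut}(A)=\mathcal{GL}_4(e)$, with coaction $x_i\mapsto\sum_j a_{ij}\otimes x_j$.

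Artin, Tate and Van den Bergh [ATV, Theorem 1] proved that regular algebras of dimension three are nondegenerate. In the cubic case, this says that
$$e(-,u,v,-)\neq0\qquad\text{for all nonzero }u,v\in\overline{\Bbbk}^{\,2}. \tag{2.3}$$

The next statement is a case of [H4, Theorem B]. We include a proof in our conventions.

**Proposition 2.2.1.** *Cubic regular algebras $A=A(e,3)$ and $B=A(f,3)$ are quantum-symmetrically equivalent if and only if $\mathcal{GL}_4(e,f)\neq0$.*

*Proof.* By [Sc], the monoidal equivalences from $\mathcal{GL}_4(f)$-comodules to $\mathcal{GL}_4(e)$-comodules are the cotensor functors $T\,\square\,-$ with $T\neq0$ a bi-Galois object. The monoidal structure is given by multiplication in $T$, and $T\otimes(T\,\square\, Y)\to T\otimes Y$ is bijective for each comodule $Y$. Hence a basis of $T\,\square\, Y$ is obtained from a basis of $Y$ by an invertible matrix over $T$.

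Suppose such a functor sends $B$ to $A$, and let $y_1,y_2$ be the generators of $B$. Then $x_i=\sum a_{ij}\otimes y_j$ for an invertible matrix $(a_{ij})$ over $T$. The functor sends $\mathcal R_f$ to $\mathcal R_e$, and therefore $\Bbbk s_f$ to $\Bbbk s_e$. So $s_e=D\otimes s_f$ for a unit $D\in T$. This is (2.1), and we obtain an algebra map $\mathcal{GL}_4(e,f)\to T$.

Conversely, let $T=\mathcal{GL}_4(e,f)\neq0$. The elements $\sum_j a_{ij}\otimes y_j$ lie in $T\,\square\, B_1$, and they form a basis because $\mathbb A$ is invertible. This identifies $T\,\square\, B_1$ with $A_1$, and by (2.1) it identifies $T\,\square\,\Bbbk s_f$ with $\Bbbk s_e$. Now $\mathcal R_f$ is the smallest subcomodule of $B_1^{\otimes3}$ with $s_f\in B_1\otimes\mathcal R_f$, and likewise for $e$. So $\mathcal R_f$ is sent to $\mathcal R_e$, and $B$ to $A$. ∎

### 2.3. Totally invertible matrices

For an invertible, possibly rectangular, matrix $M$ over an algebra $T$, put $M^\vee=(M^{-1})^{\mathsf T}$. It is characterized by
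$$\sum_aM_{ia}M^\vee_{ja}=\delta_{ij},\qquad\sum_iM^\vee_{ia}M_{ib}=\delta_{ab}. \tag{2.4}$$

**Definition 2.3.1.** A *chain* is a sequence $(M^i)_{i\in\mathbb Z}$ of invertible matrices with $M^{i+1}=(M^i)^\vee$. A matrix is *totally invertible* if it belongs to a chain. The *associates* of $M$ are the matrices $u\,gMg'\,v$, where $u,v$ are units of $T$ and $g,g'$ are invertible scalar matrices.

**Lemma 2.3.2.**

1. *Let $M^i$, $i\in\mathbb Z$, be invertible matrices such that $(M^i)^\vee$ is an associate of $M^{i+1}$. Then every associate of every $M^i$ is totally invertible.*
2. *If $M$ is totally invertible over $T$, then $M$ and $M^{-1}$ are totally invertible over $T^{\rm op}$.*
3. *If $M$ and $K$ are totally invertible and the entries of $M$ commute with those of $K$, then $MK$ is totally invertible.*
4. *The matrix $\mathbb A$ is totally invertible over $\mathcal{GL}_m(e,f)$.*

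*Proof.* We have $(u\,gMg'\,v)^\vee=v^{-1}g^{-\mathsf T}M^\vee g'^{-\mathsf T}u^{-1}$. So $\vee$ maps the associates of $M^i$ onto those of $M^{i+1}$, which proves (1). If $(M^i)$ is a chain over $T$, then $(M^{-i})_i$ and $((M^i)^{-1})_i$ satisfy (2.4) over $T^{\rm op}$, which proves (2). In (3) we have $(MK)^\vee=M^\vee K^\vee$, and the commutation of entries holds along both chains. Finally, (4) follows from (2.2) by applying (1) to the sequence $\dots,\mathbb A,\mathbb A^\vee,\mathbb A,\mathbb A^\vee,\dots$. ∎

## 3. The height of a preregular form

In this section, we translate the nonvanishing of $\mathcal{GL}_4(e,f)$ into a relation between matrices. We deduce that the height is constant on connected components, and we determine the component of infinite height.

### 3.1. Linked matrices

Let $R=(R_{kl,ij})$ be an operator on $\Bbbk^n\otimes\Bbbk^n$. Its *partial transpose* is given by $(R^t)_{kl,ij}=R_{kj,il}$. We write $R_{21}$ for the conjugate of $R$ by the flip. We write $R\cong R'$ if $R'=(g_1\otimes g_2)R(g_3\otimes g_4)$ with $g_i\in{\rm GL}_n(\Bbbk)$.

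**Definition 3.1.1.** Put $R^{[0]}=R$, and $R^{[k+1]}=\big((R^{[k]})^{-1}\big)^t$ whenever $R^{[k]}$ is invertible. The *height* $h(R)$ is the least $k$ for which $R^{[k]}$ is singular, or $\infty$ if there is none. For a $4$-preregular form $e$, we set
$$(R_e)_{kl,ij}=e_{ijkl},\qquad h(e)=h(R_e).$$

Inversion and partial transposition preserve $\cong$ and commute with $R\mapsto R^{\mathsf T}$. Also $(R_{21})^t=((R^t)^{\mathsf T})_{21}$. So the height is unchanged by $\cong$, by transposition, and by $R\mapsto R_{21}$. In particular, the height of a cubic regular algebra is well defined. Preregularity gives $R_e^t=(R_e)_{21}(1\otimes P_e)$, and therefore
$$h(R_e^t)=h(R_e). \tag{3.1}$$

For matrices $M,N$ over an algebra, let $M_1N_2$ and $N_2M_1$ denote the matrices with $(ij,ab)$ entries $M_{ia}N_{jb}$ and $N_{jb}M_{ia}$, respectively. Both are invertible if $M$ and $N$ are.

**Definition 3.1.2.** Operators $R$ on $\Bbbk^n\otimes\Bbbk^n$ and $Q$ on $\Bbbk^{n'}\otimes\Bbbk^{n'}$ are *linked*, written $R\sim Q$, if there are totally invertible $n\times n'$ matrices $M,N,M',N'$ over a nonzero algebra $T$ such that
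$$R\,M_1N_2=N'_2M'_1\,Q. \tag{3.2}$$

By Lemma 2.3.2(2), an equation $R\,N_2M_1=M'_1N'_2\,Q$ with totally invertible matrices also gives $R\sim Q$, since it is (3.2) over $T^{\rm op}$. We call such an equation a *reversed link*.

**Lemma 3.1.3.** *Linking is an equivalence relation, and $R\cong Q$ implies $R\sim Q$. If $R\sim Q$, then:*

1. *$R^t\sim Q^t$;*
2. *$R$ is invertible if and only if $Q$ is, and in that case $R^{-1}\sim Q^{-1}$;*
3. *$h(R)=h(Q)$.*

*Proof.* If $R\cong Q$, take $T=\Bbbk$. From (3.2) we get the reversed link
$$Q\,N_2^{-1}M_1^{-1}=M_1'^{-1}N_2'^{-1}R,$$
which proves symmetry. For transitivity, multiply the matrices of two links inside the tensor product of the two algebras and use Lemma 2.3.2(3).

For (1), write (3.2) as
$$\sum_{i,j}R_{kl,ij}M_{ia}N_{jb}=\sum_{c,d}N'_{ld}M'_{kc}Q_{cd,ab}.$$
Multiply on the left by $N'^\vee_{ld'}$ and on the right by $N^\vee_{j'b}$, and sum over $l$ and $b$. By (2.4), the result is the reversed link
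$$R^t\,N'^\vee_2M_1=M'_1N^\vee_2\,Q^t.$$

For (2), equation (3.2) shows that $R$ is invertible over $T$ if and only if $Q$ is. A scalar matrix that is invertible over a nonzero algebra is invertible over $\Bbbk$. In that case $R^{-1}N'_2M'_1=M_1N_2Q^{-1}$ is a reversed link. Part (3) follows from (1) and (2). ∎

**Proposition 3.1.4.** *For $4$-preregular forms $e$ and $f$, we have $\mathcal{GL}_4(e,f)\neq0$ if and only if $R_e\sim R_f$.*

*Proof.* Call a quadruple $(K^1,K^2,K^3,K^4)$ of totally invertible matrices *compatible* if
$$\sum_{i,j,k,l} e_{ijkl}K^1_{ia}K^2_{jb}K^3_{kc}K^4_{ld}=f_{abcd}.$$
By (2.4), this is equivalent to
$$R_e\,K^1_1K^2_2=(K^4)^\vee_2(K^3)^\vee_1\,R_f. \tag{3.3}$$
So $R_e\sim R_f$ if and only if a compatible quadruple exists over some nonzero algebra $T$. The quadruple $(\mathbb A,\mathbb A,\mathbb A,\mathbb AD^{-1})$ is compatible, which gives one implication.

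Conversely, take a compatible quadruple over $T\ne0$. Compatibility is equivalent to
$$\sum_{i,j,k}e_{ijkl}K^1_{ia}K^2_{jb}K^3_{kc}=\sum_d (K^4)^\vee_{ld}\,f_{abcd}.$$
Multiply on the left by the inverse of $(K^4)^\vee$ and use the cyclicity of $e$ and $f$. This shows that $(K^1,K^2,K^3,K^4)$ is compatible if and only if $(K^0,K^1,K^2,K^3)$ is, where
$$K^0=P_e(K^4)^{\vee\vee}P_f^{-1}.$$
The map $K\mapsto P_eK^{\vee\vee}P_f^{-1}$ permutes the totally invertible $n\times n'$ matrices. So the quadruple extends to a sequence $(K^i)_{i\in\mathbb Z}$ in which any four consecutive terms are compatible.

We now build a graded representation, as in [H1, Lemma 3.2.3]. On $\bigoplus_{i\in\mathbb Z}T\epsilon_i$, set
$$a_{jk}(x\epsilon_{i+1})=K^i_{jk}\,x\,\epsilon_i,\qquad D(x\epsilon_{i+4})=x\epsilon_i. \tag{3.4}$$
Then $\mathbb A$ and $D$ are invertible and satisfy (2.1). Hence $\mathcal{GL}_4(e,f)$ has a nonzero module. ∎

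**Corollary 3.1.5.** *If $\mathcal{GL}_4(e,f)\neq0$, then $h(e)=h(f)$.*

### 3.2. The component of infinite height

**Lemma 3.2.1.** *If $h(R)=h(R^t)=\infty$, then $R$ is linked to the identity matrix of the same size.*

*Proof.* Let $H$ be the universal algebra containing a chain $(N^i)$ of $n\times n$ matrices. It is a Hopf algebra with
$$\Delta(N^i_{ab})=\sum_cN^i_{ac}\otimes N^i_{cb},\qquad S(N^i)=(N^{i+1})^{\mathsf T},$$
and $S$ is bijective. This is the two-sided version of Takeuchi's free Hopf algebra [Ta]. Put $N=N^0$.

Regard $R$ as the $n\times n$ matrix over $M_n(\Bbbk)$ whose $(l,j)$ entry is $(R_{kl,ij})_{k,i}$. The transpose of this matrix is $R^t$, so the hypothesis provides a chain
$$\dots,\ \big((R^t)^{[1]}\big)^{-1},\ (R^t)^{-1},\ R,\ R^{[1]},\ R^{[2]},\ \dots$$
We obtain a representation $\pi:H\to M_n(\Bbbk)$ with $\pi(N_{lj})_{ki}=R_{kl,ij}$.

A representation of $H$, viewed as a matrix over the convolution algebra $H^*$, is invertible, and $\pi^\vee=(\pi\circ S)^{\mathsf T}$ is the dual representation. Since $S$ is bijective, every finite-dimensional representation is a dual. Thus $\pi$ is totally invertible over $H^*$.

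Define a matrix $M$ over ${\rm End}_\Bbbk(H)$ by
$$M_{ka}(x)=\sum\pi(x_1)_{ka}\,x_2 .$$
It is the image of $\pi$ under an antihomomorphism $H^*\to{\rm End}_\Bbbk(H)$, so it is totally invertible by Lemma 2.3.2(2). Let the entries of $N$ act on $H$ by left multiplication. Then
$$M_{ka}(N_{lb}x)=\sum \pi(N_{lj}x_1)_{ka}N_{jb}x_2=\sum_{i,j}R_{kl,ij}N_{jb}M_{ia}(x).$$
This is the reversed link $R\,N_2M_1=M_1N_2$. ∎

**Theorem 3.2.2.** *Let $e$ and $f$ be $4$-preregular forms over any field, with $h(e)=\infty$. Then $\mathcal{GL}_4(e,f)\neq0$ if and only if $h(f)=\infty$.*

*Proof.* Necessity is Corollary 3.1.5. Suppose $h(f)=\infty$, and let $n,n'$ be the dimensions of the underlying spaces. By (3.1) and Lemma 3.2.1, $R_e\sim I_{n^2}$ and $R_f\sim I_{n'^2}$.

Choose nondegenerate bilinear forms $e',f'$ on $\Bbbk^n,\Bbbk^{n'}$. The algebra $T=\mathcal{GL}_2(e',f')$ is nonzero, and its $n\times n'$ matrix $\mathbb A$ is totally invertible. Over $T\otimes T$, the matrices $M=M'=(a_{ij}\otimes1)$ and $N=N'=(1\otimes a_{ij})$ link $I_{n^2}$ to $I_{n'^2}$. Now apply Proposition 3.1.4. ∎

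By [H1, Proposition 3.2.1], it follows that all $3$-Koszul AS-regular algebras of dimension three and infinite height have Morita–Takeuchi equivalent universal quantum groups, whatever their numbers of generators.

## 4. Forms of finite height and their 2-cocycle twists

In this section, we treat forms of finite height in two variables. We first classify the singular matrices at which the iteration stops, and then link them by means of a 2-cocycle.

Up to and including Proposition 4.4.1, we take $\Bbbk=\mathbb C$ and $V=\mathbb C^2$, with basis $v_+,v_-$. Let $\sigma$ be the matrix exchanging $v_+$ and $v_-$.

### 4.1. Walls

Equip $V\otimes V$ with the symmetric form $\langle a\otimes b,a'\otimes b'\rangle=\det(a,a')\det(b,b')$. Its isotropic vectors are the decomposable tensors, and ${\rm SL}_2\times{\rm SL}_2\to{\rm SO}(V\otimes V)$ is onto. We write $R^*$ for the adjoint of $R$, and note that $R^*\cong R^{\mathsf T}$. The vectors
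$$u_\pm=v_+\otimes v_-\pm v_-\otimes v_+,\qquad w_\pm=v_+\otimes v_+\pm v_-\otimes v_-$$
form an orthogonal basis.

**Definition 4.1.1.** An operator $W$ on $V\otimes V$ is a *wall* if $\ker W$ and $\ker W^*$ are non-isotropic lines. In this case, $\Gamma(W)$ denotes the restriction of $W^*W$ to $(\ker W)^\perp$. It is an invertible self-adjoint operator on a three-dimensional space.

**Lemma 4.1.2.** *Let $e$ be a $4$-preregular form on $V$ that satisfies (2.3) and has finite height $h$. Then $W=R_e^{[h]}$ is a wall, $(W^t)^{[h]}=R_e^t$, and $h(W^t)=2h$.*

*Proof.* Call $R$ *admissible* if none of $R$, $R^{\mathsf T}$, $R^t$, $(R^t)^{\mathsf T}$ kills a nonzero decomposable tensor. By (2.3) and cyclicity, $R_e$ is admissible. Partial transposition clearly preserves admissibility.

Now $R^t$ kills a nonzero decomposable tensor exactly when $R$ maps some plane $x\otimes V$ into some plane $V\otimes y$. Likewise, $(R^t)^{\mathsf T}$ does so exactly when $R$ maps some $V\otimes y$ into some $x\otimes V$. For invertible $R$ these inclusions are equalities, and inversion exchanges the two conditions. So inversion also preserves admissibility.

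Thus $W$ is singular and admissible. Every plane in $V\otimes V$ contains a nonzero isotropic vector, so $W$ is a wall.

For invertible $R$ we have $((R^{[1]})^t)^{[1]}=R^t$. By induction, $(W^t)^{[h]}=R_e^t$. Then $h(W^t)=h+h(R_e^t)=2h$ by (3.1). ∎

**Lemma 4.1.3.** *Let $W$ and $W'$ be walls.*

1. *If $\Gamma(W)$ and $\Gamma(W')$ are similar, then $W'=g'Wg$ with $g,g'\in{\rm SO}(V\otimes V)$. In particular, $W\cong W'$.*
2. *If $\Gamma(W)$ and $\Gamma(W')$ have the same characteristic polynomial, then $h(W^t)=h(W'^t)$.*

*Proof.* (1) Similar complex symmetric matrices are orthogonally similar [Ga, Chapter XI]. So there is an isometry $g:(\ker W')^\perp\to(\ker W)^\perp$ intertwining $\Gamma(W')$ and $\Gamma(W)$. Extend it to an element of ${\rm SO}(V\otimes V)$ by choosing the sign on the complementary line. Then $(Wg)^*(Wg)=W'^*W'$. Hence $Wgx\mapsto W'x$ is an isometry between nondegenerate hyperplanes, and it extends in the same way to $g'$.

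(2) The operator $\Gamma(W)$ has a square root that is a polynomial in $\Gamma(W)$. By (1), we may therefore assume that $W$ is self-adjoint. Let $W=W_s+W_n$ be its Jordan decomposition, and consider the self-adjoint walls $W_\varepsilon=W_s+\varepsilon W_n$.

For $\varepsilon\neq0$, the operator $W_\varepsilon$ is similar to $W$. By (1), $W_\varepsilon=(g_1\otimes g_2)W(g_3\otimes g_4)$ with $g_i\in{\rm SL}_2$. So $\det (W_\varepsilon^t)^{[k]}$, when defined, does not depend on $\varepsilon\neq0$. By continuity and induction on $k$, it has the same value at $\varepsilon=0$. Thus $h(W^t)=h(W_s^t)$. By (1), the characteristic polynomial of $\Gamma(W)$ determines $W_s$ up to $\cong$. ∎

**Example 4.1.4.** Let $\tau$ be the flip and $\Omega=\tau^t$, so that $\Omega^2=2\Omega$. For real $x>0$, we have $(I+x\Omega)^{[1]}=I-x'\tau$, where $x'=x/(1+2x)\in(0,\frac12)$. Next, $(I-x'\tau)^{[1]}$ is a nonzero multiple of $I+x'\Omega$. Hence $h(I+x\Omega)=\infty$.

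In particular, the wall $W=I+\tau$, for which $\Gamma(W)$ is scalar, has $h(W^t)=\infty$.

### 4.2. Eight-vertex walls

Let $|p|<1$ and $q\in\mathbb C^\times$. Put $E_p=\mathbb C^\times/p^{2\mathbb Z}$ for $p\ne0$, and $E_0=\mathbb C^\times$. Define
$$\theta_0(x)=(1-x)\prod_{k\geq2\text{ even}}(1-p^kx)(1-p^k/x),\qquad \theta_1(x)=\prod_{k\geq1\text{ odd}}(1-p^kx)(1-p^k/x).$$
One of the four numbers $\theta_0(\pm x),\theta_1(\pm x)$ vanishes exactly when $x^2=1$ in $E_p$.

For $(qz)^2\neq1$ in $E_p$, Baxter's eight-vertex matrix $R(z)=R_{q,p}(z)$ is defined by
$$R(z)u_\pm=-q\,\frac{\theta_0(\pm z/q)}{\theta_0(\pm qz)}\,u_\pm,\qquad R(z)w_\pm=\frac{\theta_1(\pm z/q)}{\theta_1(\pm qz)}\,w_\pm. \tag{4.1}$$
The first two parts of the next lemma are the classical inversion and crossing relations [Ba].

**Lemma 4.2.1.** *Suppose that $z^2\neq1$ and $(qz)^2\neq1$ in $E_p$.*

1. *$R(z)$ is invertible if and only if $(z/q)^2\neq1$ in $E_p$, and then $R(z)^{-1}=R(1/z)$.*
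2. *$R(z)^t=\gamma(z)\,\sigma_2R(1/(qz))\sigma_2$ for a scalar $\gamma(z)\neq0$. If $p=0$, then $\gamma(z)=-q(1-z^2)/(1-q^2z^2)$.*
3. *$h(R(z))=\inf\{k\geq0:(z/q^{k+1})^2=1\text{ in }E_p\}$.*

*Proof.* Part (1) follows from $\theta_0(1/x)=-\theta_0(x)/x$ and $\theta_1(1/x)=\theta_1(x)$.

For (2), let $j(x;P)=\sum_{n\in\mathbb Z}(-1)^nP^{n(n-1)/2}x^n$. By the Jacobi triple product formula, $\theta_0(x)$ and $\theta_1(x)$ are constant multiples of $j(x;p^2)$ and $j(px;p^2)$. Splitting a double sum according to parity gives
$$\begin{aligned}
j(-x;P)j(y;P)+j(x;P)j(-y;P)&=2\,j(xy;P^2)\,j(Py/x;P^2),\\
j(-x;P)j(y;P)-j(x;P)j(-y;P)&=2x\,j(y/x;P^2)\,j(Pxy;P^2).
\end{aligned}$$
Put $\xi(x)=x^{-1}j(x^2;p^4)$ and $\eta(x)=j(p^2x^2;p^4)$, taking limits when $p=0$. Then $\xi(1/x)=-\xi(x)$ and $\eta(1/x)=\eta(x)$. The two identities turn (4.1) into
$$\eta(1)\xi(qz)\eta(qz)\,R(z)=\begin{pmatrix}a&0&0&d\\0&b&c&0\\0&c&b&0\\d&0&0&a\end{pmatrix},\qquad
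\begin{aligned}a&=\eta(q)\eta(z)\xi(qz),&b&=-\eta(q)\xi(z)\eta(qz),\\c&=\xi(q)\eta(z)\eta(qz),&d&=p\,\xi(q)\xi(z)\xi(qz).\end{aligned}$$
The substitution $z\mapsto1/(qz)$ exchanges $a$ and $b$ and fixes $c$ and $d$. Partial transposition exchanges $c$ and $d$. Conjugation by $\sigma_2$ makes both exchanges. This proves (2), with $\gamma(z)=-\xi(z)\eta(z)/(\xi(qz)\eta(qz))$.

If $R(z)$ is invertible, then (1) and (2) give $R(z)^{[1]}\cong R(z/q)$, and $z/q$ again satisfies the hypothesis of the lemma. This proves (3). ∎

For $q^4\neq1$ in $E_p$, set $W_{q,p}=R_{q,p}(q)$. It is a self-adjoint wall with kernel $\mathbb Cu_+$. Since $W_{q,p}^t\cong R(q^{-2})$, Lemma 4.2.1(3) gives
$$h(W_{q,p}^t)=(\text{the order of }q^2\text{ in }E_p)-3. \tag{4.2}$$

**Lemma 4.2.2.** *The eigenvalues of $\Gamma(W_{q,0})$ are $4/(q+q^{-1})^2,\,1,\,1$. For $p\neq0$, the eigenvalues of $\Gamma(W_{q,p})^{-1}$ are proportional to $\wp(q^2)-\mathsf e_i$, $i=1,2,3$. Here $\wp$ is the Weierstrass function of $E_p$, and the $\mathsf e_i$ are its values at the points of order two.*

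*Proof.* The first claim is immediate from (4.1). For the second, put $\zeta=q^2$. After multiplication by $\zeta/\theta_0(\zeta)^2$, the eigenvalues of $\Gamma(W_{q,p})^{-1}$ become
$$\frac{\theta_0(-\zeta)^2}{\theta_0(-1)^2\,\theta_0(\zeta)^2}\qquad\text{and}\qquad\frac{\zeta\,\theta_1(\pm\zeta)^2}{\theta_1(\pm1)^2\,\theta_0(\zeta)^2}.$$
These three functions are invariant under $\zeta\mapsto p^2\zeta$. On $E_p$, each has a double pole at $1$ and no other pole, and their leading coefficients at $1$ agree. They have double zeros at $-1$ and $\pm p$, respectively. So they equal $\wp-\mathsf e_i$ up to a common factor. ∎

### 4.3. A 2-cocycle on the unit circle

Let $\mathsf E$ be the matrix unit sending $v_-\otimes v_-$ to $v_+\otimes v_+$. For $q^4\neq1$, put
$$W'_q=W_{q,0}+(q-q^{-1})^2\,\mathsf E.$$
This is a matrix of Cherednik's seven-vertex type [Ch]. The operator $\mathsf E$ is self-adjoint, and $W_{q,0}$ is the identity on the span of $w_\pm$. So $W_q'$ is a wall, and $\Gamma(W'_q)$ has the same eigenvalues as $\Gamma(W_{q,0})$, with a Jordan block of size two at $1$.

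**Proposition 4.3.1.** *Let $|q|=1$, $q^4\neq1$ and $|p|<1$. Then $W_{q,p}\sim W_{q,0}$ and $W'_q\sim W_{q,0}$.*

To prove this, we construct a bialgebra and a 2-cocycle on it. Write $W=W_{q,0}$, $u=u_+$ and $\varpi={\rm diag}(1,-1)$. Choose $\kappa$ with $\kappa^{-4}=-q$, and set
$$r(z)=\kappa^2R_{q,0}(z)=\kappa^2\begin{pmatrix}1&0&0&0\\0&b&c&0\\0&c&b&0\\0&0&0&1\end{pmatrix},\qquad b=\frac{-q(1-z^2)}{1-q^2z^2},\quad c=\frac{(1-q^2)z}{1-q^2z^2}.$$
This is the six-vertex matrix. It is symmetric, and it commutes with the flip, with $\sigma\otimes\sigma$, and with $\varpi_1+\varpi_2$. It is holomorphic and invertible for $|z|<1$, and $r(0)=\kappa^{2\varpi_1\varpi_2}$. It satisfies the Yang–Baxter equation [Ba]
$$r_{12}(z)r_{13}(zz')r_{23}(z')=r_{23}(z')r_{13}(zz')r_{12}(z). \tag{4.3}$$

Put $\beta(z)=(1-z^2)/(1-q^2z^2)$. For any $2\times2$ matrix $X$ we have $X_1u=(\sigma X^{\mathsf T}\sigma)_2u$. Combined with Lemma 4.2.1, this gives the first identity below. The second follows by transposing and exchanging the factors $1$ and $2$:
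$$r_{23}(qz)r_{13}(z)\,u_{12}=\beta(z)u_{12},\qquad u_{12}^{\mathsf T}\,r_{23}(z)r_{13}(qz)=\beta(z)u_{12}^{\mathsf T}. \tag{4.4}$$

Let $\mathcal B$ be the algebra generated by the entries of $2\times2$ matrices $L^i$, $i\in\mathbb Z$, subject to
$$L^i_1L^{i+1}_2u=u,\qquad u^{\mathsf T}L^{i+1}_1L^i_2=u^{\mathsf T},\qquad W L^0_1L^1_2=L^1_2L^0_1W. \tag{4.5}$$
Each relation says that a certain linear map is colinear. Hence $\mathcal B$ is a bialgebra with the matrix coproduct and counit.

For a word $\mathbf i=(i_1,\dots,i_s)$, put $L^{\mathbf i}=L^{i_1}_1\cdots L^{i_s}_s$. A bilinear form $\phi$ on $\mathcal B$ is determined by the operators
$$\phi(\mathbf i,\mathbf j)=\phi(L^{\mathbf i},L^{\mathbf j})\in{\rm End}(V^{\otimes|\mathbf i|}\otimes V^{\otimes|\mathbf j|}),$$
and convolution of forms corresponds to multiplication of these operators. We call $\phi$ a *bicharacter* if $\phi(\mathbf i,\mathbf j)$ is the identity when either word is empty, and
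$$\phi(\mathbf i\mathbf i',\mathbf j)=\phi(\mathbf i',\mathbf j)\phi(\mathbf i,\mathbf j),\qquad\phi(\mathbf i,\mathbf j\mathbf j')=\phi(\mathbf i,\mathbf j)\phi(\mathbf i,\mathbf j'). \tag{4.6}$$

Define functions $\nu_m$, $m\in\mathbb Z$, by $\nu_0=1$ and $\nu_m(x)\nu_{m+1}(x)\beta(q^mx)=1$. They are holomorphic and nonzero for $|x|<1$, and $\nu_m(0)=1$.

**Lemma 4.3.2.** *For each $k\geq1$, there is a bicharacter $\rho_k$ on $\mathcal B$ with*
$$\rho_k(i,j)=\nu_{i-j}(p^k)\ \sigma_1^k\,r(p^kq^{i-j})\,\sigma_1^k .$$
*Given three words $\mathbf i,\mathbf j,\mathbf m$, put $X_k=\rho_k(\mathbf i,\mathbf j)$, $Y_k=\rho_k(\mathbf i,\mathbf m)$ and $Z_k=\rho_k(\mathbf j,\mathbf m)$. Then*
$$X_kY_{k+l}Z_l=Z_lY_{k+l}X_k\qquad\text{for all }k,l\geq1. \tag{4.7}$$

*Proof.* The rules (4.6) define $\rho_k$ on the free algebra. They also show that it suffices to pair each relation in (4.5), in either argument, with a single matrix $L^j$. The conjugation by $\sigma$ does not affect these checks, since $\sigma\otimes\sigma$ fixes $u$ and commutes with $W$.

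For the first two relations, the check is (4.4). We take $z=p^kq^m$, with $m=i-j$ in the first argument and $m=j-i-1$ in the second. The factor $\beta(z)$ is cancelled by $\nu_m(p^k)\nu_{m+1}(p^k)$.

For the third relation, the scalars on the two sides agree. The required identities are
$$W_{12}\,r_{23}(qz)r_{13}(z)=r_{13}(z)r_{23}(qz)\,W_{12}$$
and the same identity with $1$ and $2$ exchanged. Both are cases of (4.3), because $W=\kappa^{-2}r(q)$.

For one-letter words, (4.7) is (4.3) conjugated by $\sigma_1^{k+l}\sigma_2^l$. By (4.6), if it holds for two choices of one of the words, then it holds for their concatenation. So it holds in general. ∎

From now on, $\varpi_a$ denotes the sum of the operators $\varpi$ over the letters of the $a$-th word. The maps $u$, $u^{\mathsf T}$ and $W$ preserve weights, so $G=\kappa^{\varpi_1\varpi_2}$ and its inverse are bicharacters on $\mathcal B$. Put $K=G^2$. The next lemma is our version of [JKOS, Theorem 2.5].

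**Lemma 4.3.3.** *The limit $F=\lim_{N\to\infty,\ N\text{ even}}\rho_N\cdots\rho_2\rho_1$ exists and is invertible on each pair of words. The form $J=G^{-1}F$ satisfies $J(x,1)=J(1,x)=\varepsilon(x)$ and*
$$\sum J(x_1,y_1)J(x_2y_2,z)=\sum J(y_1,z_1)J(x,y_2z_2)\qquad\text{for all }x,y,z\in\mathcal B. \tag{4.8}$$

*Proof.* On a fixed pair of words, $\rho_k$ is invertible and $\rho_k=K^{(-1)^k}+O(|p|^k)$. Therefore $\rho_{2j}\rho_{2j-1}=1+O(|p|^{2j-1})$, and the product converges to an invertible operator. The normalization is clear.

Fix three words. In the lattice $\mathbb N^2$, label the edge $(k,l)\to(k+1,l)$ by $X_{k+1}Y_{k+l+1}$, and the edge $(k,l)\to(k,l+1)$ by $Z_{l+1}Y_{k+l+1}$. By (4.7), every unit square commutes. Comparing the two outer paths from $(0,0)$ to $(N,N)$ gives
$$\prod_{l=N}^1Z_lY_{N+l}\ \prod_{k=N}^1X_kY_k=\prod_{k=N}^1X_kY_{N+k}\ \prod_{l=N}^1Z_lY_l, \tag{4.9}$$
where the indices decrease from left to right.

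Let $N\to\infty$ through even values. By (4.6), the second and fourth products tend to $F_{1,23}=F(\mathbf i,\mathbf j\mathbf m)$ and $F_{12,3}=F(\mathbf i\mathbf j,\mathbf m)$.

Since $K$ is unitary, all partial products in (4.9) are uniformly bounded. So replacing $Y_{N+l}$ by $K_{13}^{(-1)^l}$ changes the first product by $O(|p|^N)$. After this replacement, it is a product of terms $Z_{2j}K_{13}Z_{2j-1}K_{13}^{-1}$. Now write
$$K_{13}=G_{1,23}\,\kappa^{\varpi_1(\varpi_3-\varpi_2)},\qquad G_{1,23}=\kappa^{\varpi_1(\varpi_2+\varpi_3)}.$$
The operator $Z_{2j}$ commutes with $\varpi_2+\varpi_3$, the operator $Z_{2j-1}$ commutes with $\varpi_3-\varpi_2$, and both commute with $\varpi_1$. Hence each term equals $G_{1,23}Z_{2j}Z_{2j-1}G_{1,23}^{-1}$, and the first product tends to $G_{1,23}F_{23}G_{1,23}^{-1}$.

In the same way, the factorization $K_{13}=G_{12,3}\,\kappa^{(\varpi_1-\varpi_2)\varpi_3}$ shows that the third product tends to $G_{12,3}F_{12}G_{12,3}^{-1}$. So the limit of (4.9) is
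$$G_{1,23}G_{23}\,J_{23}J_{1,23}=G_{12,3}G_{12}\,J_{12}J_{12,3}.$$
Since $G_{1,23}G_{23}=G_{12,3}G_{12}$, this is (4.8). ∎

*Proof of Proposition 4.3.1.* Let $T$ be the vector space $\mathcal B$ with the product $x\cdot y=\sum J(x_1,y_1)x_2y_2$. By Lemma 4.3.3, it is a nonzero associative unital algebra, and
$$L^i_1\cdot L^j_2=J(i,j)L^i_1L^j_2.$$

The operator $J(i,j)$ is diagonal in the basis $u_\pm,w_\pm$. So $u$ is an eigenvector of both $J(i,j)$ and its transpose, and $J(i,j)$ commutes with the flip. By the first two relations in (4.5), the products $L^i\sigma(L^{i+1})^{\mathsf T}$ and $(L^{i+1})^{\mathsf T}\sigma L^i$, computed in $T$, are nonzero scalar multiples of $\sigma$. Thus $L^i$ is invertible over $T$, and $(L^i)^\vee$ is a scalar multiple of $\sigma L^{i+1}\sigma$. By Lemma 2.3.2(1), each $L^i$ is totally invertible over $T$.

The third relation in (4.5) becomes
$$W^J\,L^0_1\cdot L^1_2=L^1_2\cdot L^0_1\,W,\qquad\text{where }W^J=J(1,0)\,W\,J(0,1)^{-1}.$$
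Hence $W^J\sim W$.

We compute $W^J$. Put $g(z)=(1-z/q)/(1-qz)$. For even $k$, the operator $\sigma_1^kR_{q,0}(z)\sigma_1^k$ has eigenvalue $-q\,g(\pm z)$ on $u_\pm$ and eigenvalue $1$ on $w_\pm$. For odd $k$, the roles of $u_\pm$ and $w_\pm$ are exchanged. The factors $G$, $\kappa^2$ and $-q$ cancel between $J(1,0)$ and $J(0,1)^{-1}$, and the functions $\nu_{\pm1}$ contribute a nonzero overall scalar. Up to this scalar, the eigenvalues of $W^J$ on $u_\pm$ and $w_\pm$ are
$$-q\,g(\pm q)\prod_{k\geq2\text{ even}}\frac{g(\pm p^kq)}{g(\pm p^k/q)}=-q\,\frac{\theta_0(\pm1)}{\theta_0(\pm q^2)}
\qquad\text{and}\qquad
\prod_{k\geq1\text{ odd}}\frac{g(\pm p^kq)}{g(\pm p^k/q)}=\frac{\theta_1(\pm1)}{\theta_1(\pm q^2)}.$$
These are the eigenvalues of $W_{q,p}$. So $W_{q,p}\sim W_{q,0}$.

For the second claim, we let $p$ tend to $0$ after a change of basis. For $s\in\mathbb C^\times$, the rule $L^i\mapsto s^\varpi L^is^{-\varpi}$ defines a bialgebra automorphism of $\mathcal B$. Pull all our forms back along it, with $s^4=p^{-1}$. This fixes $G$ and each $\rho_k$ with $k$ even. For odd $k$, it multiplies the coefficient of $\mathsf E$ in $\rho_k(i,j)$ by $p^{-1}$ and that of $\mathsf E^{\mathsf T}$ by $p$.

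As $p\to0$, on each pair of words we then have $\rho_k=K^{(-1)^k}+O(|p|^{k-1})$, uniformly in $k\geq2$. Moreover,
$$\rho_1(i,j)\longrightarrow K^{-1}\big(1+(q-q^{-1})q^{i-j}\mathsf E\big).$$
So the pulled-back forms $J$ converge pointwise to a normalized solution $J_0$ of (4.8), with
$$J_0(i,j)=G^{-1}\big(1+(q-q^{-1})q^{i-j}\mathsf E\big).$$
These operators are invertible and commute with the flip, and $u$ is an eigenvector of them and of their transposes. The argument above therefore links $W$ to $J_0(1,0)\,W\,J_0(0,1)^{-1}=W'_q$. ∎

### 4.4. The classification

**Proposition 4.4.1.** *For each integer $\ell\geq3$, all walls $W$ with $h(W^t)=\ell-3$ are linked to one another.*

*Proof.* Call $q$ *$\ell$-primitive* if $q^2$ is a primitive $\ell$-th root of unity. Let $W$ be a wall with $h(W^t)=\ell-3$. We may rescale $W$ freely. By Lemma 4.1.3(2) and Example 4.1.4, $\Gamma(W)$ has at least two distinct eigenvalues.

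Suppose it has exactly two. After rescaling, its eigenvalues are $4/(q+q^{-1})^2,1,1$ for some $q$ with $q^4\neq1$. By Lemmas 4.1.3(2) and 4.2.2 and by (4.2), $q$ is $\ell$-primitive. By Lemma 4.1.3(1), either $W\cong W_{q,0}$ or $W\cong W'_q$. In both cases, Proposition 4.3.1 gives $W\sim W_{q,0}$.

Suppose instead that $\Gamma(W)^{-1}$ has three distinct eigenvalues $x_1,x_2,x_3$, with mean $\bar x$. The numbers $\mathsf e_i=\bar x-x_i$ are distinct and sum to zero. So they are the half-period values of the Weierstrass function of a lattice $\Lambda$. Choose $P\in\mathbb C/\Lambda$ with $\wp(P)=\bar x$. Then $\wp(P)-\mathsf e_i=x_i\neq0$, so $2P\neq0$.

Each primitive vector $\omega\in\Lambda$ gives an isomorphism $\mathbb C/\Lambda\to E_p$, $y\mapsto\exp(2\pi iy/\omega)$, for some $p$ with $0<|p|<1$. If $q^2$ represents the image of $P$, then $W\cong W_{q,p}$ by Lemmas 4.2.2 and 4.1.3(1). By (4.2), $P$ has order $\ell$.

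Every element of order $\ell$ in $\Lambda/\ell\Lambda$ lifts to a primitive vector of $\Lambda$. So for any integer $a$ prime to $\ell$, we can choose $\omega$ with $P=a\omega/\ell+\Lambda$. We may then take $q^2=\exp(2\pi ia/\ell)$. Proposition 4.3.1 now shows that $W\sim W_{q,0}$ for *every* $\ell$-primitive $q$.

Walls of this last kind exist, for example $W_{q,p}$ with $q$ $\ell$-primitive and $p\neq0$. Hence the walls $W_{q,0}$ with $q$ $\ell$-primitive are linked to one another, and the result follows. ∎

We can now prove our main result.

**Theorem 4.4.2.** *Let $A=A(e,3)$ and $B=A(f,3)$ be cubic regular algebras over a field $\Bbbk$ of characteristic zero. The following are equivalent:*

1. *$h(e)=h(f)$;*
2. *$\mathcal{GL}_4(e,f)\neq0$;*
3. *$A$ and $B$ are quantum-symmetrically equivalent.*

*Proof.* Conditions (2) and (3) are equivalent by Proposition 2.2.1, and (2) implies (1) by Corollary 3.1.5. If both heights are infinite, then (2) holds by Theorem 3.2.2.

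Suppose $h(e)=h(f)=h<\infty$. The forms $e,f$ and the matrices $P_e,P_f$ are defined over a finitely generated subfield of $\Bbbk$, which embeds in $\mathbb C$. Field extensions do not affect the heights, condition (2.3), or the vanishing of $\mathcal{GL}_4(e,f)$. So we may assume $\Bbbk=\mathbb C$.

By Lemma 4.1.2, $W=R_e^{[h]}$ and $W'=R_f^{[h]}$ are walls with $h(W^t)=h(W'^t)=2h$. By Proposition 4.4.1, $W\sim W'$. Lemma 3.1.3 then gives
$$R_e^t=(W^t)^{[h]}\sim(W'^t)^{[h]}=R_f^t,$$
and hence $R_e\sim R_f$. Now (2) follows from Proposition 3.1.4. ∎

**Corollary 4.4.3.** *Let $\Bbbk$ be algebraically closed of characteristic zero. Every AS-regular algebra of dimension three that has polynomial growth and is generated in degree one is quantum-symmetrically equivalent to exactly one of $\Bbbk[x,y,z],U_1,U_3,U_5,\dots$. The algebra $U_1$ has infinite height, and $U_\ell$ has height $(\ell-3)/2$ for odd $\ell\geq3$.*

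*Proof.* By [H4, Theorem C], the Koszul AS-regular algebras of dimension three form exactly one class. The algebras $U_\ell$ are graded noetherian down-up algebras, so they are cubic regular [KMP]. By Theorem 4.4.2, it remains to compute their heights, and we may do so over $\mathbb C$.

With $\alpha=t+t^{-1}$, the superpotential of $U_\ell$ is
$$s_e=x^2y^2+xy^2x+y^2x^2+yx^2y-\alpha(xyxy+yxyx).$$
Thus $R_e$ is the eight-vertex matrix with weights $(a,b,c,d)=(0,-\alpha,1,1)$. Multiplying by $\sigma\otimes\sigma$ and conjugating by $\varpi\otimes1$ turns these into $(1,1,\alpha,0)$.

For $\ell\geq3$, this matrix is $R_{t^2,0}(t^{-1})$. By Lemma 4.2.1(3), its height is the least $k\ge0$ with $t^{2(2k+3)}=1$, namely $(\ell-3)/2$.

For $\ell=1$, multiplying by $-\varpi\otimes\varpi$ and conjugating by $\varpi\otimes1$ gives $I-2\tau$. Since $(I-2\tau)^{[1]}$ is a multiple of $I+2\Omega$, the height is infinite by Example 4.1.4. ∎

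### 4.5. Group-like elements and Morita–Takeuchi equivalence

Grade $\mathcal{GL}_m(e)$ by $\deg a_{ij}=1$ and $\deg D=m$. The homogeneous components are subcoalgebras. So the monoidal category of comodules is $\mathbb Z$-graded, and each group-like element has a degree.

**Theorem 4.5.1.** *Let ${\rm char}\,\Bbbk=0$, and consider the following three families:*

1. *the quadratic AS-regular algebras of dimension three;*
2. *the cubic regular algebras of infinite height;*
3. *the cubic regular algebras of finite height.*

*If $A$ and $B$ lie in different families, then $\underline{\rm aut}(A)$ and $\underline{\rm aut}(B)$ are not Morita–Takeuchi equivalent.*

*Proof.* By [H4, Theorem C] and Theorem 4.4.2, we may represent the first family by $\Bbbk[x,y,z]$ and the second by
$$A(e_0,3)=\Bbbk\langle x,y\rangle/(x^2y-yx^2,\ xy^2-y^2x),\qquad e_0(v_1,v_2,v_3,v_4)=\det(v_1,v_3)\det(v_2,v_4).$$
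Here $h(e_0)=\infty$ because $R_{e_0}\cong I$.

For both representatives, ${\rm GL}(A_1)$ acts on $A$, so $A_1$ is a simple comodule. Every finite-dimensional comodule is a subquotient of a direct sum of tensor products of $A_1$ and its iterated duals. Hence every $\mathbb Z$-grading of the monoidal category is an integer multiple of the standard one.

A monoidal equivalence transports gradings and preserves invertible objects, which correspond to group-like elements. For every cubic regular algebra, the group-like element $D$ has degree $4$. It therefore suffices to prove the following three claims.

*(a) For $\Bbbk[x,y,z]$, every group-like element has degree divisible by $3$.* Its image in $\mathcal O({\rm GL}_3)$ is a power of the determinant.

*(b) For $e_0$, every group-like element has degree divisible by $4$.* Otherwise, after squaring if necessary, some group-like element $\gamma$ has degree $d\equiv2\pmod4$. For $(g_0,g_1)\in{\rm SL}_2\times{\rm SL}_2$, formula (3.4) with $T=\Bbbk$ and $K^i=g_{i\bmod2}$ defines a $\mathcal{GL}_4(e_0)$-module. Write $\gamma\epsilon_d=\chi(g_0,g_1)\epsilon_0$. Since $\gamma$ is invertible, $\chi$ is a unit of $\mathcal O({\rm SL}_2\times{\rm SL}_2)$, and hence a nonzero constant.

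On the other hand, the modules for $(1,1)$ and $(-1,1)$ are isomorphic through a change of signs $\epsilon_i\mapsto s_i\epsilon_i$ with $s_{i+2}=-s_i$. So $\chi(-1,1)=-\chi(1,1)$, a contradiction.

*(c) If $A(e,3)$ has finite height $h$, then $\mathcal{GL}_4(e)$ has a group-like element of degree $\pm2$.* By (3.3), $R_e$ is linked to itself over $\mathcal{GL}_4(e)$ by
$$(M,N,M',N')=\big(\mathbb A,\ \mathbb A,\ \mathbb A^\vee,\ (\mathbb AD^{-1})^\vee\big).$$
These are coefficient matrices of comodules, of degrees $(1,1,-1,3)$.

The proof of Lemma 3.1.3 turns a link $(M,N,M',N')$ from $R$ to itself into the link $(M',{}^\vee N,M,{}^\vee N')$ from $R^{[1]}$ to itself, over the same algebra. Here ${}^\vee N=S^{-1}(N)^{\mathsf T}$ is the predecessor of $N$ in its chain. The new matrices are again coefficient matrices of comodules, and all four degrees change sign.

After $h$ steps we obtain $W M_1N_2=N'_2M'_1W$, where $W=R_e^{[h]}$ and $M_1N_2$ is a coefficient matrix of degree $\pm2$. By Lemma 4.1.2 and the reduction to $\mathbb C$ used above, $\ker W$ is spanned by a single vector $v$. Then $M_1N_2v=v\gamma$ for a group-like element $\gamma$ of degree $\pm2$. ∎

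**Example 4.5.2.** The algebra $U_1$ is the enveloping algebra of the Heisenberg Lie algebra, and
$$U_3=\Bbbk\langle x,y\rangle/(x^2y+xyx+yx^2,\ xy^2+yxy+y^2x).$$
Both are noetherian $3$-Koszul AS-regular algebras of dimension three, with the same Hilbert series. Their heights are $\infty$ and $0$, so their universal quantum groups are not Morita–Takeuchi equivalent.
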